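\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\ind{1\!\!1}
\def\PP{\mathbf P}
\def\QQ{\mathbf Q}
\def\EE{\mathbf E}
\def\X{\mathbf X}
\def\A{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\eps{\varepsilon}
\def\POI{\mathrm{POI}}
\def\BIN{\mathrm{BIN}}
\def\Err{\mathrm{Err}}
\def\toinp{\stackrel{\mathrm p}{\longrightarrow}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Time evolution of the edge reconnecting model from an arbitrary
initial multigraph, with optimal error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the edge reconnecting model, half-edges of a multigraph are moved one at a
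time by linear preferential attachment. R\'ath found its multigraph limits on
the timescales $n^2$ and $n^3$, for convergent initial multigraphs satisfying an
exponential moment condition. We prove a version that needs no assumption on
the initial multigraph, the number $m$ of edges or the time. Throughout any
$Lm$ consecutive steps, each subgraph density differs from that of one explicit
time-dependent multigraphon by an error of order at most $\sqrt{\log(2L)/n}$.
We prove a matching lower bound for every subgraph and every $L$. For
$m=O(n^2)$, R\'ath's two limit formulas hold together if and only if the edge
density converges to that of the initial multigraphon. We also find the limits
when it does not. The proofs use an entropy inequality on path space and a
comparison with branching processes.
\end{abstract}

\section{Introduction}

The \emph{edge reconnecting model} of R\'ath \cite{R} is a Markov chain
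$\X_n(T)$, $T=0,1,\dots$, on multigraphs with $n$ vertices and $m$ edges. In
each step a uniformly chosen half-edge is moved to a random vertex. Vertex $v$
receives it with probability $\frac{d(v)+\kappa}{2m+n\kappa}$, where $d(v)$ is
its current degree and $\kappa>0$ is fixed.

We observe the chain through the induced densities $t_=(F,\X_n(T))$ of fixed
multigraphs $F$. Convergence of these densities is the multigraph version
\cite{KR} of the dense graph convergence of Lov\'asz and Szegedy \cite{LS}, and
the limit objects are called \emph{multigraphons}. Suppose that the initial
adjacency matrices $B_n$ converge to a multigraphon $W$ with edge density
$\rho$, and that for some $\lambda>0$
\begin{equation}\label{expmom}
\sup_n\Big(\frac1{n^2}\sum_{i<j}e^{\lambda B_n(i,j)}
+\frac1n\sum_ie^{\lambda B_n(i,i)}\Big)<\infty .
\end{equation}
Theorems 1 and 2 of \cite{R} state that for every fixed $t>0$
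\begin{equation}\label{rath}
\X_n(\lfloor t\rho n^2/2\rfloor)\toinp W_t,\qquad
\X_n(\lfloor t\rho n^3\rfloor)\toinp\hat W_t .
\end{equation}
Here $W_t$ is built from M/M/$\infty$-queues and $\hat W_t$ from
Cox--Ingersoll--Ross (C.I.R.) processes.

\medskip

Our main result is a non-asymptotic statement that contains both limits. To
\emph{every} initial multigraph $B$ and \emph{every} time $T$ we attach an
explicit multigraphon $W_{B,T}$, and we prove that for all $L\in\N$
\begin{equation}\label{intro}
\EE\max_{T\le Lm}\big|t_=(F,\X_n(T))-t_=(F,W_{B,T})\big|
\le C\min\Big\{1,\sqrt{\frac{\log (2L)}{n}}\Big\},
\end{equation}
with Gaussian tails. The constant $C$ depends only on $F$ and $\kappa$. The
bound is optimal up to this constant for every $F$, every $L$ and every dense
$B$ with bounded multiplicities, even if $W_{B,T}$ is replaced by another
deterministic prediction. For such $B$, the densities follow a deterministic
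path for $me^{o(n)}$ steps and no longer.

Letting $n\to\infty$, we find that \eqref{expmom} can be replaced by
$2m/n^2\to\rho$, and that this condition is necessary when $m=O(n^2)$. If it
fails, some edges are invisible in $W$ but still drive the dynamics. The
evolution is then determined by $W$ together with a limiting degree function
and the limit of $m/n^2$. For $m\gg n^2$ we obtain a new regime, in which the
degrees follow squared Bessel processes on the timescale $m^{3/2}$.

The proof of \eqref{intro} has two parts.
\begin{itemize}
\item The edges among $k$ fixed vertices and the degrees of these vertices form
a Markov chain. One step of the model changes at most a fraction $2k/n$ of
these small chains. We deduce a subadditivity inequality for relative entropy
on path space, and from it concentration at all times.
\item We compare each small chain with one whose degrees are independent
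branching processes. The presence of a fixed subgraph is witnessed by boundedly
many families of these processes. This gives estimates that replace the moment
bounds of \cite{R}.
\end{itemize}

The queues and the C.I.R. processes, and hence the shape of our formula, come
from \cite{R}. The limit of the stationary state was found by R\'ath and
Szak\'acs \cite{RS}. Backhausz and Kunszenti-Kov\'acs \cite{BK} gave a
quantitative Poisson approximation of the dense preferential attachment graph.
R\"ollin and Zhang \cite{RZ} developed weak convergence of multigraphon-valued
processes and obtained a random limit process for a variant in which edges are
also added and deleted. We know of no earlier version of \eqref{rath} with an
error bound or without \eqref{expmom}.

Our entropy inequality is a discrete-time, path-space relative of the
Brascamp--Lieb inequalities of Carlen, Lieb and Loss \cite{CLL} and of Barthe,
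Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. The idea of using projections
that are themselves Markov is theirs. See \cite{CC} for the duality with
entropy, and \cite{GLSS} for a similar route to tail bounds on product spaces.

\medskip

Section \ref{s:not} contains the definitions and the theorems. Section
\ref{s:ent} proves concentration, and Section \ref{s:dec} proves the branching
process estimates. The upper bound is completed in Section \ref{s:one}, the
lower bound is proved in Section \ref{s:two}, and the limit theorems in Section
\ref{s:lim}.

\section{Notations, definitions, theorems}\label{s:not}

Let $\A_n$ be the set of symmetric matrices in $\N_0^{n\times n}$ with even
diagonal, that is, adjacency matrices of multigraphs on $[n]=\{1,\dots,n\}$.
For $B\in\A_n$, the number of edges joining $i$ and $j$ is
$B^*(i,j):=B(i,j)/(1+\ind[i=j])$, and the degree of $i$ is
$d(B,i):=\sum_jB(i,j)$. The matrices with $m\ge1$ edges form the set $\A_n^m$.
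We write
\[
N:=2m,\qquad M:=N+n\kappa,\qquad \beta:=\frac NM,\qquad
\gamma:=1-\beta=\frac{n\kappa}{M},
\]
so that $\beta\kappa=\gamma N/n$. Throughout, $F$ is a fixed multigraph with
$k$ vertices, $a$ edges and adjacency matrix $A$. Unless stated otherwise, $c$
and $C$ are positive constants that depend only on $F$ and $\kappa$ and may
change from line to line.

\subsection{The edge reconnecting model}

Let $\X(0)=B\in\A_n^m$. Given $\X(T)=X$, choose a pair of vertices
$(\cV_{old},\cW)$ and, independently, a vertex $\cV_{new}$, with
\[
\PP(\cV_{old}=i,\ \cW=j)=\frac{X(i,j)}{N},\qquad
\PP(\cV_{new}=i)=\frac{d(X,i)+\kappa}{M}.
\]
To obtain $\X(T+1)$, remove an edge $\cE_{old}=\{\cV_{old},\cW\}$ and insert an
edge $\cE_{new}=\{\cV_{new},\cW\}$.

\subsection{Multigraphons and marked multigraphons}

A multigraphon is a measurable family $W(x,y,\cdot)=W(y,x,\cdot)$,
$x,y\in[0,1]$, of distributions on $\N_0$, with $W(x,x,\cdot)$ supported on the
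even numbers. Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $[0,1]$. Given these
variables, let $X_W(i,j)$, $i\le j$, be independent with laws
$W(U_i,U_j,\cdot)$. Denote by $\X_W^{[k]}\in\A_k$ the resulting matrix on
$[k]$, and put
\begin{gather*}
t_=(F,W):=\PP(\X_W^{[k]}=A),\\
D(W,x):=\EE(X_W(1,2)\mid U_1=x),\qquad \rho(W):=\EE X_W(1,2).
\end{gather*}
We identify multigraphons with the same densities $t_=$. For $B\in\A_n$ let
$W_B(x,y,l):=\ind[B(\lceil nx\rceil,\lceil ny\rceil)=l]$ and
$t_=(F,B):=t_=(F,W_B)$. We write $B_n\to W$ if $t_=(F,B_n)\to t_=(F,W)$ for all
$F$, and we use $\toinp$ for the same convergence in probability.

A \emph{marked multigraphon} is a pair $(W,\zeta)$, where
$\zeta:[0,1]\to[0,\infty)$ is measurable. We mark $W_B$ by
\[
\zeta_B(x):=d(B,\lceil nx\rceil)/\sqrt N .
\]
We write $B_n\to(W,\zeta)$ if, for every $k$, the pair
$\big(\X^{[k]}_{W_{B_n}},(\zeta_{B_n}(U_i))_{i\le k}\big)$ converges in
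distribution to $\big(\X^{[k]}_W,(\zeta(U_i))_{i\le k}\big)$.

\subsection{Auxiliary stochastic processes}\label{ss:aux}

The C.I.R. process with parameter $\alpha\ge0$ is the diffusion on $[0,\infty)$
with generator $zf''+(\kappa-\alpha z)f'$. Started from $z$, its value $Z$ at
time $t$ satisfies
\begin{equation}\label{cir}
\EE e^{-\lambda Z}=(1+\lambda\sigma)^{-\kappa}
\exp\Big(-\frac{\lambda ze^{-\alpha t}}{1+\lambda\sigma}\Big),
\qquad \sigma:=\int_0^te^{-\alpha r}\,\mathrm dr .
\end{equation}
For $\alpha=0$ it is half of a squared Bessel process of dimension $2\kappa$.

A \emph{family} is a branching process started from one individual, in which
each individual dies at rate $1$ and gives birth at rate $\beta$. Let $\xi(r)$
be its size at time $r$. Let $\cD(r)$ be the size of a population that starts
with $d$ \emph{founders} and receives immigrants at rate $\beta\kappa$, where
every founder and every immigrant starts an independent family. With
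$\varsigma_r:=\beta(1-e^{-\gamma r})/\gamma$ and $\lambda\in[0,1]$, the
classical generating functions \cite{K} are
\begin{equation}\label{pgf}
\EE(1-\lambda)^{\xi(r)}=1-\frac{\lambda e^{-\gamma r}}{1+\lambda\varsigma_r},
\qquad
\EE(1-\lambda)^{\cD(r)}=
\frac{\big(\EE(1-\lambda)^{\xi(r)}\big)^d}{(1+\lambda\varsigma_r)^{\kappa}} .
\end{equation}
In particular,
\begin{equation}\label{family}
\EE\xi(r)\le1,\qquad \EE\xi(r)^2\le1+2r,\qquad
\PP(\xi(r)>0)\le\frac{\gamma}{e^{\gamma r}-1}.
\end{equation}

\subsection{Statements of the theorems}

\begin{definition}\label{def}
Let $(W,\zeta)$ be a marked multigraphon, $\alpha,t\in[0,\infty)$ and
$s\in[0,\infty]$. Generate $(U_i)$ and $\X_W^{[k]}$. Given these, let $Z_i$ be
independent with laws \eqref{cir}, where $z=\zeta(U_i)$. Then, independently
for all $i\le j$, join $i$ and $j$ by
\begin{equation}\label{formula}
\BIN\big(X_W^*(i,j),e^{-s}\big)
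+\POI\Big((1-e^{-s})\frac{Z_iZ_j}{1+\ind[i=j]}\Big)
\end{equation}
edges, the binomial and Poisson terms being independent. We denote by
$\Phi^\alpha_{s,t}(W,\zeta)$ the multigraphon that generates these random
multigraphs.
\end{definition}

Such a multigraphon exists because $(U_i,Z_i)$ can be written as a measurable
function of one uniform variable. For $B\in\A_n^m$ and $T\in\N_0$ put
\begin{equation}\label{WBT}
W_{B,T}:=\Phi^{\alpha}_{s,t}(W_B,\zeta_B),\qquad
\alpha=\frac{n\kappa}{\sqrt N},\quad s=\frac Tm,\quad t=\frac{T}{M\sqrt N}.
\end{equation}
The first term of \eqref{formula} counts the initial edges that have not been
touched. The second counts the new edges. Most of these are only $O(m)$ steps
old, so their intensity is governed by the present degrees $\sqrt NZ_i$.

\begin{theorem}\label{t:main}
For every $F$ and $\kappa>0$ there are $c,C>0$ such that for all $n,m,L\in\N$,
every initial state $B\in\A_n^m$, all $T_0\in\N_0$ and all $\eps>0$,
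\[
\PP\Big(\max_{T_0\le T\le T_0+Lm}
\big|t_=(F,\X(T))-t_=(F,W_{B,T})\big|\ge\eps\Big)\le CLe^{-cn\eps^2}.
\]
\end{theorem}

Integrating over $\eps$ gives \eqref{intro}. The next theorem shows that
\eqref{intro} is sharp over the whole range of $L$.

\begin{theorem}\label{t:lower}
For every $F$, $\kappa>0$ and $b\ge1$ there are $c>0$ and $n_0$ with the
following property. Let $n\ge n_0$ and $m\ge n^2/b$, and let all entries of
$B\in\A_n^m$ be at most $b$. Then for every $L\in\N$ and every function
$w:\N_0\to\R$,
\[
\PP\Big(\max_{T\le Lm}|t_=(F,\X(T))-w(T)|
\ge c\min\Big\{1,\sqrt{\frac{\log(2L)}n}\Big\}\Big)\ge c .
\]
\end{theorem}

In the two limit theorems below, $\X_n$ starts from $B_n\in\A_n^{m(n)}$.

\begin{theorem}\label{t:limit}
Suppose that $B_n\to(W,\zeta)$, that $n\kappa/\sqrt{2m}\to\alpha\in[0,\infty)$
and that $\log L_n=o(n)$. Then for every $F$
\[
\max_{T\le L_nm}\Big|t_=(F,\X_n(T))
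-t_=\big(F,\Phi^\alpha_{T/m,\;T/(2m)^{3/2}}(W,\zeta)\big)\Big|\longrightarrow0
\]
almost surely, under any coupling of the chains.
\end{theorem}

If $B_n\to W$ and $m\asymp n^2$, then the hypotheses hold along a subsequence
of any subsequence. Indeed, $\EE\zeta_{B_n}(U_1)=\sqrt{2m}/n$, so the marked
samples are tight. Their subsequential limits are exchangeable and dissociated,
so they come from marked multigraphons by the Aldous--Hoover theorem \cite{A}.
We do not use this remark in the proofs.

Now let $\rho=\rho(W)\in(0,\infty)$. After rescaling space and time in
\eqref{cir}, the limits in \eqref{rath} read
\begin{equation}\label{old}
W_t=\Phi^\alpha_{t,0}(W,\zeta),\quad
\hat W_t=\Phi^\alpha_{\infty,\,t/\sqrt\rho}(W,\zeta),\qquad
\zeta=\frac{D(W,\cdot)}{\sqrt\rho},\quad\alpha=\frac{\kappa}{\sqrt\rho}.
\end{equation}

\begin{theorem}\label{t:iff}
Let $B_n\to W$ with $\rho=\rho(W)\in(0,\infty)$.
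\begin{enumerate}[(i)]
\item If $2m/n^2\to\rho$, then Theorem \ref{t:limit} applies with the $\zeta$
and $\alpha$ of \eqref{old}. In particular, both limits in \eqref{rath} hold
for all $t>0$.
\item If $m=O(n^2)$ and the second limit in \eqref{rath} holds for all $t>0$,
then $2m/n^2\to\rho$.
\end{enumerate}
\end{theorem}

\subsection{Examples}

The mark $\zeta$ cannot be dispensed with. For even $n$, compare a perfect
matching whose edges have multiplicity $n$ with the multigraph that has $n^2/2$
loops at one vertex and no other edges. Both have $m=n^2/2$, and both converge
to the empty multigraphon. In the first case $\zeta\equiv1$, and after $sm$
steps the off-diagonal multiplicities are asymptotically $\POI(1-e^{-s})$. In
the second case $\zeta\equiv0$, and the limit stays empty until times of order
$n^3$.

If the single vertex carries $m\gg n^2$ loops, then $\zeta\equiv0$ and
$\alpha=0$. At time $t(2m)^{3/2}$ the variables $Z_i/t$ have law
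$\mathrm{Gamma}(\kappa,1)$. The limit has edge density $(\kappa t)^2$ and never
reaches equilibrium.

Finally, $m=O(n^2)$ cannot be omitted from Theorem \ref{t:iff}(ii). Take
multigraphs with $O(n^2)$ edges converging to the stationary limit
$W=\lim_{t\to\infty}\hat W_t$, and add $n^4$ loops at one vertex. By Theorem
\ref{t:limit}, the limit does not move during $O(n^3)$ steps. Since
$W_t=\hat W_t=W$ in this case, \eqref{rath} holds.

\section{Relative entropy and concentration}\label{s:ent}

In this section we show that the densities stay close to their expectations.
We may assume $n\ge k$. From now on $\varphi$ ranges over the injective maps
$[k]\to[n]$, and $\av{\cdot}$ denotes the average over $\varphi$.

Let $Y^\varphi(T)=(x,d)$, where $d_i$ is the degree of $\varphi(i)$ in $\X(T)$
and $x_e$ is the number of edges joining $\varphi(i)$ and $\varphi(j)$. Here
$e=\{i,j\}$ ranges over the unordered pairs from $[k]$, with $i=j$ allowed. The
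law of $Y^\varphi(T+1)$ given $\X(0),\dots,\X(T)$ depends only on
$Y^\varphi(T)$, as is clear from the definition of the model (see also
\cite[Section 5]{R}). Let $I^\varphi_T$ be the indicator that $x=A^*$ at time
$T$, and let $G_T:=\av{I_T^\varphi}$. Then
\begin{equation}\label{inj}
|G_T-t_=(F,\X(T))|\le k^2/n .
\end{equation}

Fix any finite time horizon, and let $\PP$ be the law of the path of $\X$. For
a law $\QQ\ll\PP$, let $\QQ^\varphi$ be the induced law of the path of
$Y^\varphi$. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{lemma}\label{l:ent}
$\av{H(\QQ^\varphi|\PP^\varphi)}\le\frac{6k}nH(\QQ|\PP)$.
\end{lemma}

\begin{proof}
First consider a single step from an arbitrary state. Let $E_\varphi$ be the
event that $Y^\varphi$ changes. It requires $\cV_{old}$ or $\cV_{new}$ to be in
the range of $\varphi$, so $\av{\ind[E_\varphi]}\le2k/n$ for every outcome. Put
$f=\mathrm d\QQ/\mathrm d\PP$ and $\ell(u)=u\log u-u+1\ge0$, so that
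$H(\QQ|\PP)=\EE\ell(f)$. With $p=\PP(E_\varphi)$ and $p'=\QQ(E_\varphi)$,
Jensen's inequality gives
\[
H(\QQ^\varphi|\PP^\varphi)\le\EE\big(\ell(f)\ind[E_\varphi]\big)
+(1-p)\,\ell\Big(\frac{1-p'}{1-p}\Big).
\]
The last term is zero if $p\in\{0,1\}$. Otherwise it equals
\[
\int_p^{p'}\frac{p'-u}{1-u}\,\mathrm du
\le(p+p')\int_p^{p'}\frac{p'-u}{u(1-u)}\,\mathrm du\le(p+p')H(\QQ|\PP),
\]
because the second integral is the relative entropy of the two laws of
$\ind[E_\varphi]$. Since $\av{p+p'}\le4k/n$, averaging proves the one-step
inequality.

In general, the chain rule expresses $H(\QQ^\varphi|\PP^\varphi)$ as a sum of
expected one-step relative entropies, conditioned on the past of $Y^\varphi$.
Condition instead on the past of $\X$. Under $\PP$ this does not change the law
of the next value of $Y^\varphi$, so by convexity each summand can only
increase. Now apply the one-step inequality, and then the chain rule for
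$H(\QQ|\PP)$.
\end{proof}

\begin{lemma}\label{l:mgf}
Let $g_\varphi$ be a function of the path of $Y^\varphi$, and let
$n'=n/(6k)$. Then for all $\lambda\in\R$
\begin{equation}\label{mgf}
\log\EE e^{n'\lambda\av{g_\varphi}}\le n'\av{\log\EE e^{\lambda g_\varphi}} .
\end{equation}
If $|g_\varphi|\le1$, $\av{\EE g_\varphi^2}\le v$ and $0<\eta\le2v$, then
\begin{equation}\label{bern}
\PP\big(|\av{g_\varphi}-\EE\av{g_\varphi}|\ge\eta\big)\le2e^{-n'\eta^2/(4v)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm d\QQ/\mathrm d\PP$ be proportional to
$e^{n'\lambda\av{g_\varphi}}$. The left side of \eqref{mgf} equals
\[
n'\lambda\EE_\QQ\av{g_\varphi}-H(\QQ|\PP)
\le n'\av{\lambda\EE_\QQ g_\varphi-H(\QQ^\varphi|\PP^\varphi)}.
\]
The Gibbs inequality $\EE_\QQ g-H(\QQ|\PP)\le\log\EE e^g$, applied to each
marginal, gives \eqref{mgf}. For $|\lambda|\le1$ and $|g|\le1$ we have
$\log\EE e^{\lambda g}\le\lambda\EE g+\lambda^2\EE g^2$. Markov's inequality
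with $\lambda=\pm\eta/(2v)$ now gives \eqref{bern}.
\end{proof}

A union bound over single steps would cost a factor $m$. We avoid this by
chaining.

\begin{lemma}\label{l:max}
For all $T_0\in\N_0$ and $\eps>0$,
\[
\PP\Big(\max_{T_0\le T\le T_0+m}|G_T-\EE G_T|\ge\eps\Big)\le Ce^{-cn\eps^2}.
\]
\end{lemma}

\begin{proof}
Fix $\varphi$. The number $|x|=\sum_ex_e$ changes by at most one per step. Call
a step \emph{special} if $|x|\le a+1$ before the step and $\cE_{old}$ lies
inside the range of $\varphi$. Each step is special with probability at most
$(a+1)/m$. A non-special step from a state with $|x|\le a+1$ can only add an
edge to $x$. Hence $x$ cannot leave $A^*$ and return without a special step. It
follows that $I^\varphi$ changes at most $2a+5$ times in expectation during
$[T_0,T_0+m]$.

Let $V(T)\in[0,1)$ be the expected number of changes during $[T_0,T]$, averaged
over $\varphi$ and divided by $2a+6$. The level sets of
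$\lfloor2^jV\rfloor$ split the time window into at most $2^j$ intervals, which
we call $j$-cells. These partitions are nested. On a given $j$-cell, the
averaged probability that $I^\varphi$ is not constant is at most $C2^{-j}$. Let
$\pi_j(T)$ be the first point of the $j$-cell containing $T$.

We may assume $\eps\le1$. Choose $J$ with $\eps\le2^{-J}<2\eps$. Apply
\eqref{bern} with $v=C2^{-j}$ and $\eta=\eps2^{-j/4}$ to the following
functions:
\begin{itemize}
\item $I^\varphi_{T_0}$, with $j=0$;
\item the at most $2^j$ differences
$I^\varphi_{\pi_j(T)}-I^\varphi_{\pi_{j-1}(T)}$, for each $1\le j\le J$;
\item for each $J$-cell, the indicator that $I^\varphi$ is not constant on it,
with $j=J$.
\end{itemize}
The probability that one of these deviations occurs is at most
\[
\min\Big\{1,\ \sum_{j\ge0}2^{j+2}\exp(-cn\eps^22^{j/2})\Big\}\le Ce^{-cn\eps^2}.
\]
If none occurs, then $|G_{\pi_J(T)}-\EE G_{\pi_J(T)}|\le C\eps$ for all $T$ in
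the window. The third class of functions bounds $|G_T-G_{\pi_J(T)}|$ and
$|\EE G_T-\EE G_{\pi_J(T)}|$ by $C\eps$ as well. Rescaling $\eps$ finishes the
proof.
\end{proof}

\section{Bounds on the decoupled process}\label{s:dec}

In this section we compare one step of $Y^\varphi$ with a continuous-time chain
in which only one coordinate moves at a time. The \emph{decoupled process}
lives on all pairs $y=(x,d)$ with nonnegative integer coordinates. Its moves
and their rates are
\[
\begin{array}{ll}
d_i\to d_i-1:\ \ d_i,\qquad& d_i\to d_i+1:\ \ \beta(d_i+\kappa),\\[1mm]
x_e\to x_e-1:\ \ 2x_e,\qquad& x_e\to x_e+1:\ \
\mu_e(d):=\frac1M\sum_{(i,j):\{i,j\}=e}d_i(d_j+\kappa).
\end{array}
\]
Let $\nu_v(y)$ be the rate of the move $y\to y+v$, and put
$\nabla_vu(y)=u(y+v)-u(y)$. The generator is $\cL=\sum_v\nu_v\nabla_v$. We
write $\Delta_i$ and $\Delta_e$ for the forward differences in $d_i$ and $x_e$,
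and $|\cdot|$ for the sum of the coordinates of a vector.

The degree coordinates are independent populations $\cD_i$ as in Subsection
\ref{ss:aux}. We let their individuals produce the edges. Each ordered pair of
individuals of types $i,j$, not necessarily distinct, produces edges $\{i,j\}$
at rate $1/M$. In addition, each individual of type $i$ produces edges
$\{i,j\}$ at rate $\kappa/M$ for every $j$. Each edge dies at rate $2$.

For $\tau\ge0$ put $q:=e^{-2\tau}$ and $h:=\min\{\tau,1\}$. Given the
populations, the edge coordinates at time $\tau$ are independent with laws
\begin{equation}\label{Lambda}
\BIN(x_e,q)+\POI(\Lambda_e),\qquad
\Lambda_e:=\int_0^\tau e^{-2(\tau-r)}\mu_e(\cD(r))\,\mathrm dr .
\end{equation}
Let $u_\tau(y)$ be the probability that they equal $A^*$ when the process
starts from $y$. The process does not explode, and each state has finitely many
moves. Hence $\partial_\tau u_\tau=\cL u_\tau$ and
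$\partial_\tau^2u_\tau=\cL^2u_\tau$. Define
\[
R:=1+|x|+\frac{|d|^2}M,\qquad
\omega:=\Big(1+q|x|+\frac{qh|d|^2}M\Big)^{-2}\le\frac4{(1+qhR)^2}.
\]

\begin{lemma}\label{l:diff}
At every state $y$, and for all $\tau\ge0$ and all $i,j,e,e'$,
\begin{gather}
(d_i+1)|\Delta_iu_\tau|+(d_i+1)(d_j+1)|\Delta_i\Delta_ju_\tau|
\le C\big((1+\gamma|d|)e^{-\gamma\tau/2}+Re^{-\tau/2}\big),\label{dd}\\
|\Delta_eu_\tau|\le Cq\omega,\qquad
|\Delta_e\Delta_{e'}u_\tau|\le Cq^2\omega,\label{ee}\\
|\Delta_e\Delta_iu_\tau|\le Cq\omega(1+\tau)\sqrt{h/M}.\label{de}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{dd}.} Start the process with extra founders of types $i$
and $j$ (only of type $i$ for the first difference), and fix a realization.
Deleting a set $S$ of founders, their families, and all edges that these helped
to produce yields the process from a smaller initial state.

The event that the final edge vector equals $A^*$ is the difference of two
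increasing events: that it dominates $A^*$, and that it dominates $A^*$ and has
at least $a+1$ edges. Let $g(S)$ be the indicator of one of these two events
after deleting $S$. Then $g$ is nonincreasing. If $g(S)=1$, at most $a+1$ edges
witness this. So there is a set $K_S$ of at most $2a+2$ founders such that
$g(S\cup S')=1$ whenever $S'\cap K_S=\emptyset$.

Consequently, at most $2a+2$ founders $o$ satisfy $g(\{o\})\ne g(\emptyset)$.
Next suppose that
\[
g(\emptyset)-g(\{o\})-g(\{o'\})+g(\{o,o'\})\ne0 .
\]
Then $g(\emptyset)=1$, $g(\{o,o'\})=0$ and $g(\{o\})=g(\{o'\})$. If this common
value is $0$, both founders lie in $K_\emptyset$. If it is $1$, one of them,
say $o$, lies in $K_\emptyset$, and $o'\in K_{\{o\}}$. So there are at most $C$
such pairs.

Sum over the founders, or pairs of founders, of the relevant types and take
expectations. This bounds the left side of \eqref{dd} by $C$ times the
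probability that some founder's family helped to produce an edge that is alive
at time $\tau$. For that to happen, either a founder's family survives to time
$\tau/2$, or an edge produced before $\tau/2$ survives to time $\tau$. By
\eqref{family}, the first event has probability at most
\[
\min\Big\{1,\frac{\gamma(|d|+2)}{e^{\gamma\tau/2}-1}\Big\}
\le(3+\gamma|d|)e^{-\gamma\tau/2}.
\]
Since $\cL|d|\le C$ and $\cL|d|^2\le C(1+|d|)$, we have
$\EE|\mu(\cD(r))|\le CR(1+r)^2$. Thus the second event has probability at most
$CR(1+\tau)^2e^{-\tau}$, and \eqref{dd} follows.

\emph{Proof of \eqref{ee}.} Put $\psi(\lambda):=\PP(\POI(\lambda)\le a)$. Then
$(1+\sqrt\lambda)\psi(\lambda)\le Ce^{-\lambda/2}$. Also
$\PP(\BIN(|x|,q)\le a)\le2^ae^{-q|x|/2}$. With probability at least
$1-e^{-c|d|}$, at least $|d|/4$ founders live until time $1$, and then
$|\Lambda|\ge qh|d|^2/(16M)$. As $qh/M\le1$, we obtain
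\begin{equation}\label{few}
\PP(\BIN(|x|,q)\le a)\;
\EE\big[(1+\sqrt{|\Lambda|})\,\psi(|\Lambda|)\big]\le C\omega .
\end{equation}
Add one or two extra initial edges. The corresponding difference of indicators
vanishes unless every extra edge survives and the original process ends with at
most $a$ edges. Hence \eqref{few} gives \eqref{ee}.

\emph{Proof of \eqref{de}.} Add one edge and one founder, whose family has size
$\xi$. Given $\cD$ and $\xi$, the number of additional final edges due to this
family is Poisson, independent of the other edges, with mean
\[
\Lambda'=\frac1M\int_0^\tau e^{-2(\tau-r)}\,
\xi(r)\big(2|\cD(r)|+\xi(r)+k\kappa\big)\,\mathrm dr .
\]
By \eqref{family} and the Cauchy--Schwarz inequality,
\[
\EE(\Lambda'\mid\cD)\le2\sqrt{h|\Lambda|/M}+C(1+\tau)h/M
\le C(1+\tau)\sqrt{h/M}\,(1+\sqrt{|\Lambda|}).
\]
The mixed difference vanishes unless the extra edge survives, the extra family
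contributes a final edge, and the original process ends with at most $a$ edges.
Now apply \eqref{few}.
\end{proof}

Let $\cP$ be the transition operator of $Y^\varphi$. Every state of this chain
satisfies $|x|\le|d|\le N$. Define
\[
\Err(\tau,y):=\frac{1+\gamma|d|}Ne^{-\gamma\tau/2}
+\Big(\frac RN+\sqrt{\frac RM}\Big)e^{-\tau/2}
+\frac1N\min\{R^2q^2,h^{-2}\}.
\]
This function is nonincreasing in $\tau$.

\begin{lemma}\label{l:step}
For every state $y$ of $Y^\varphi$ and every $\tau\ge0$,
\[
|\cP u_\tau(y)-u_{\tau+1/N}(y)|\le\frac CN\Err(\tau,y).
\]
\end{lemma}

\begin{proof}
A bounded shift of $y$ within the nonnegative orthant changes $d_i+1$,
$1+\gamma|d|$, $R$ and $\omega$ by bounded factors. We may therefore use Lemma
\ref{l:diff} at shifted states. The total rate of the edge moves is at most
$CR$, and $(1+|d|)^2/M\le CR$. From \eqref{de} and
$\omega\le C(qhR)^{-1/2}$ we get
\begin{equation}\label{mixed}
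R|\Delta_e\Delta_iu_\tau|\le C\sqrt{R/M}\,e^{-\tau/2}.
\end{equation}

One step of $Y^\varphi$ is a sum $v_1+v_2+v_3+v_4$ of four moves. They lower
the degree of $\cV_{old}$, raise the degree of $\cV_{new}$, remove $\cE_{old}$
and insert $\cE_{new}$. A move is zero if its vertex or edge is not inside the
range of $\varphi$. Each nonzero move $v$ occurs with probability exactly
$\nu_v(y)/N$. Telescoping twice gives
\[
\Big(\cP u_\tau-u_\tau-\frac1N\cL u_\tau\Big)(y)
=\sum_{1\le l<l'\le4}\EE\,\nabla_{v_l}\nabla_{v_{l'}}u_\tau
(y+v_1+\dots+v_{l-1}).
\]
We bound each term by $C\,\Err(\tau,y)/N$.
\begin{itemize}
\item The moves $v_1,v_2$ occur at given vertices $i,j$ with probability at
most $Cd_i(d_j+1)/N^2$. Apply \eqref{dd}.
\item A degree move and an edge move are both nonzero with probability at most
$CR/N$. Apply \eqref{mixed}.
\item The moves $v_3,v_4$ are both nonzero with probability
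$\frac{2|x|}N\cdot\frac{|d|+k\kappa}M$. Apply \eqref{ee}, together with
$|x|q\omega\le1$ and $(1+|d|)/M\le C\sqrt{R/M}$.
\end{itemize}

By Taylor's formula and the monotonicity of $\Err$, it remains to show that
$|\cL^2u_\tau(y)|\le CN\,\Err(\tau,y)$. We have
$\cL^2u=\sum_{v,w}\nu_v\nabla_v(\nu_w\nabla_wu)$ and
\[
|\nabla_v(\nu_w\nabla_wu)(y)|\le
\min\{\nu_w(y),\nu_w(y+v)\}\,|\nabla_v\nabla_wu(y)|
+|\nabla_v\nu_w(y)|\,|\nabla_wu(y')|,
\]
where $y'\in\{y,y+v\}$ maximizes $\nu_w$. Terms with a zero coefficient are
omitted, so only nonnegative states occur.

Consider the second differences. For two degree moves use \eqref{dd}. For a
mixed pair use \eqref{mixed} and $1+|d|\le2N$. For two edge moves use
\eqref{ee} and $R^2q^2\omega\le4\min\{R^2q^2,h^{-2}\}$.

For the first differences, note that $\sum_v\nu_v|\nabla_v\nu_w|$ is at most
$C(d_i+1)$ if $w$ moves $d_i$, and at most $CR$ if $w$ is an edge move. So
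\eqref{dd} and \eqref{ee} bound these terms too.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:one}

We shall prove that for all $n,m,B$ and $T$
\begin{equation}\label{bias}
|\EE G_T-t_=(F,W_{B,T})|\le Cn^{-1/2}.
\end{equation}
The theorem then follows from \eqref{inj}, Lemma \ref{l:max} and a union bound
over $L$ windows. The range $\eps\le Cn^{-1/2}$ is covered by enlarging the
constant in the statement.

The variables $Z_i$ in the definition of $W_{B,T}$ have mean $\sqrt N/n$,
because $\EE\zeta_B(U_1)=\kappa/\alpha=\sqrt N/n$. So a sample of $k$ vertices
from $W_{B,T}$ contains an edge with probability at most
\[
\frac{kN}n+\EE\min\Big\{1,\frac12\Big(\sum_iZ_i\Big)^2\Big\}
\le\frac{kN+k\sqrt N}n .
\]
For a sample from $\X(T)$ this probability is at most $kN/n$. This proves
\eqref{bias} if $N<\sqrt n$. From now on we assume $N\ge\sqrt n$.

\subsection{Comparison with the decoupled process}

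By telescoping,
\[
\EE I_T^\varphi-u_{T/N}(Y^\varphi(0))
=\sum_{j=0}^{T-1}\EE\big(\cP u_{j/N}-u_{(j+1)/N}\big)(Y^\varphi(T-j-1)).
\]
In every multigraph with $m$ edges we have $\av{|d|}=kN/n$, $|d|\le N$ and
$R\le1+2|d|$. Hence, deterministically,
\[
\av{\gamma|d|}\le C,\qquad\av R\le CM/n,\qquad\av{R^2}\le CN^2/n .
\]
By Jensen's inequality, $\av{\Err(\tau,Y^\varphi)}\le C\,e(\tau)$, where
\[
e(\tau):=\frac{e^{-\gamma\tau/2}}N+\frac{e^{-\tau/2}}{\sqrt n}
+\min\Big\{\frac{Nq^2}n,\frac1{Nh^2}\Big\}.
\]
The first term has integral $2/(N\gamma)=2/N+2/(n\kappa)$. The last term has
integral at most $2/\sqrt n$ on $[0,1]$. On $[1,\infty)$ it is at most the
geometric mean $q/\sqrt n$ of its two arguments. As $e$ is nonincreasing, Lemma
\ref{l:step} gives
\begin{equation}\label{stage1}
\big|\EE G_T-\av{u_{T/N}(Y^\varphi(0))}\big|
\le C\Big(\frac{e(0)}N+\int_0^\infty e(\tau)\,\mathrm d\tau\Big)\le Cn^{-1/2}.
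\end{equation}

\subsection{From populations to C.I.R. variables}

Fix $\varphi$, and put $(x,d)=Y^\varphi(0)$, $\tau=T/N$ and $b_i=d_i+N/n$. With
the parameters \eqref{WBT} we have
\[
e^{-s}=q,\qquad\alpha t=\gamma\tau,\qquad\sqrt N\sigma=\varsigma_\tau .
\]

Independently for each $i$, add or delete founders of $\cD_i$ to obtain a
population $\cD_i'$ with $\POI(d_i)$ founders. By \eqref{family},
$\EE|\cD_i(\tau)-\cD'_i(\tau)|\le\sqrt{d_i}$. Comparing \eqref{pgf} with
\eqref{cir} shows that $\cD_i'(\tau)$ has the mixed Poisson law
$\POI(\sqrt NZ_i)$, where $Z_i$ has law \eqref{cir} with $z=d_i/\sqrt N$. Since
$\EE\sqrt NZ_i\le b_i$, we can construct independent $Z_i$ with these laws such
that
\begin{equation}\label{coupl}
\EE|\cD_i(\tau)-\sqrt NZ_i|\le2\sqrt{b_i}.
\end{equation}

The drift of $\cD_i$ is $\beta\kappa-\gamma\cD_i=\gamma(N/n-\cD_i)$. Thus
$\EE\cD_i(r)\le b_i$, and the expected jump rate is at most $3b_i$. The
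variance $v$ of $\cD_i$ satisfies $v'\le-2\gamma v+3b_i$, so
$v\le2b_i/\gamma$. The drift therefore has second moment at most
$\gamma^2b_i^2+2b_i$. Splitting $\cD_i$ into its drift and a martingale, we get
\begin{equation}\label{incr}
\EE(\cD_i(\tau)-\cD_i(r))^2\le C(1+\tau-r)^2(b_i+\gamma^2b_i^2),\qquad
0\le r\le\tau .
\end{equation}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L^2([0,\tau],2e^{-2(\tau-r)}\mathrm dr)$; this measure has mass $1-q$. Regard
$Z_i$ as a constant function, and put
\[
f_i:=\frac{\cD_i}{\sqrt N},\qquad g_i:=\frac{\beta(\cD_i+\kappa)}{\sqrt N},
\qquad\delta:=\sum_i\big(\|f_i-Z_i\|+\|g_i-Z_i\|\big).
\]
The difference $g_i-f_i$ is the drift divided by $\sqrt N$. Hence \eqref{coupl}
and \eqref{incr} give $\EE\delta\le C\sum_i(\sqrt{b_i}+\gamma b_i)/\sqrt N$. As
$\av{b_i}=2N/n$,
\begin{equation}\label{delta}
\av{\EE\delta}\le C\Big(\frac1{\sqrt n}+\frac{\kappa\sqrt N}{N+n\kappa}\Big)
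\le Cn^{-1/2}.
\end{equation}

The Poisson means in \eqref{Lambda} and in \eqref{formula} are, respectively,
\[
\Lambda_e=\frac12\sum_{(i,j):\{i,j\}=e}(f_i,g_j),\qquad
\tilde\Lambda_e=\frac12\sum_{(i,j):\{i,j\}=e}(Z_i,Z_j).
\]
Let $\Psi(\Lambda)$ be the probability that independent variables with the laws
\eqref{Lambda} form the vector $A^*$. Its partial derivatives are bounded by
$\psi(|\Lambda|)$ in absolute value. Put $S=\sum_i\|Z_i\|$, so that
$|\tilde\Lambda|=S^2/2$. If $\delta\le1$, then
$\sum_e|\Lambda_e-\tilde\Lambda_e|\le(S+1)\delta/2$, and therefore
\[
|\Psi(\Lambda)-\Psi(\tilde\Lambda)|
\le(S+1)\,\delta\,\psi\big(\tfrac12(S^2-S-1)_+\big)\le C\delta .
\]
For $\delta>1$ the bound $C\delta$ is trivial.

Finally, $u_{T/N}(Y^\varphi(0))=\EE\Psi(\Lambda)$, while
$\langle\EE\Psi(\tilde\Lambda)\rangle$ differs from $t_=(F,W_{B,T})$ by at most
$k^2/n$. So \eqref{stage1} and \eqref{delta} imply \eqref{bias}. \qed

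\section{Proof of Theorem \ref{t:lower}}\label{s:two}

In this section the constants may also depend on $b$, and $n$ is large. We have
$m\asymp n^2$ and $\gamma\asymp1/n$. By \eqref{inj} it suffices to consider
$G_T$. We show that a typical window of length $m$ offers a fresh chance of a
deviation, at a Gaussian cost.

\subsection{Good states}

Relabel $F$ so that vertex $1$ has the largest number of loops, say $l$. Let
$F^+$ be $F$ with one more loop at vertex $1$, and define $G_T^+$ from $F^+$ as
$G_T$ was defined from $F$. Put
\[
\Theta_T:=\frac1n\sum_{i=1}^n\Big(1+\frac{d(\X(T),i)}n\Big)^4 .
\]
Call $\X(T)$ \emph{good} if $G_T^+\ge c_0$ and $\Theta_T\le C_0$.

\begin{lemma}\label{l:good}
The constants $c_0,C_0>0$ can be chosen so that, for every $T\ge m/2$, the
state $\X(T)$ is good with probability at least $3/4$.
\end{lemma}

\begin{proof}
The increment of a degree $d$ lies in $\{-1,0,1\}$. It has mean
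$(\beta\kappa-\gamma d)/N$ and second moment at most $(2d+\kappa)/N$. With
$z=1+d/n$, the mean increment of $z^4$ is therefore at most
$(Cz^3-cz^4)/(nN)$, and hence at most $(C-cz^4)/(nN)$ with new constants. Since
$\Theta_0\le C$, we get $\sup_T\EE\Theta_T\le C$.

The variables $Z_i$ of $W_{B,T}$ have mean $\sqrt N/n\asymp1$, and by
\eqref{cir} they have bounded second moments. So $\PP(c\le Z_i\le C)\ge c$. For
$T\ge m/2$, all binomial terms in \eqref{formula} vanish with conditional
probability at least $(1-e^{-1/2})^{bk^2}$. Hence $t_=(F^+,W_{B,T})\ge c$.
Theorem \ref{t:main} for $F^+$ and Markov's inequality for $\Theta_T$ finish
the proof.
\end{proof}

\subsection{Deviations within one window}

\begin{lemma}\label{l:anti}
There are $c_1>0$ and $\theta\in(0,1/4]$ such that the following holds with
$T_1=\lfloor\theta m\rfloor$. If the chain starts from any good state,
$w\in\R$ and $\sqrt{2/(c_1n)}\le\lambda\le1$, then
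\[
\PP\big(|G_{T_1}-w|\ge c_1\lambda/2\big)\ge\tfrac14e^{-4kn\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $\chi_T=n(G_{T+1}-G_T)$. The indicator $I^\varphi$ can change only if $\cW$
is in the range of $\varphi$, so $|\chi_T|\le k$. Let $\bar\chi_T$ and $v_T$ be
the mean and the variance of $\chi_T$ given $\X(T)$, under $\PP$.

A change of $I^\varphi$ also requires $|x|\le a+1$. Its conditional probability
is thus at most $C(1+|d|/n)^2/m$. Consequently
\begin{equation}\label{drift}
\bar\chi_T=\frac nm\av{g(Y^\varphi(T))},\qquad|g(x,d)|\le C(1+|d|/n)^2
\end{equation}
for some function $g$, and
$\EE(|\chi_T|\mid\X(T))\le C\frac nm\sqrt{\Theta_T}$.

Let $E$ be the event that $\cE_{old}$ is a loop at a vertex with exactly $l+1$
loops. Its conditional probability is at most $(l+1)n/m$. On $E$ no copy of $F$
is destroyed, since $\cW$ belongs to none. A copy $\varphi$ of $F^+$ becomes a
copy of $F$ if $\cE_{old}$ is a loop at $\varphi(1)$ and $\cV_{new}$ is outside
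the range of $\varphi$. Therefore
$\EE(\chi_T\ind[E]\mid\X(T))\ge\frac nm(G_T^+-k/n)$. The Cauchy--Schwarz
inequality and the preceding bounds give
\begin{equation}\label{var}
c\frac nm\Big(G_T^+-\frac kn\Big)_+^2-C\frac{n^2}{m^2}\Theta_T
\le v_T\le C\frac nm\Theta_T .
\end{equation}

For $0<|\eta|\le1/(4k)$, define a law $\QQ$ on paths of length $T_1$ by
multiplying each transition probability by
$1+\eta(\chi_T-\bar\chi_T)\in[\frac12,\frac32]$. Put
$\Sigma=\sum_{T<T_1}\EE_\QQ v_T$. In each step the relative entropy is at most
the chi-square divergence, so $H(\QQ|\PP)\le\eta^2\Sigma$.

Under $\QQ$, a degree $d$ increases with probability at most
$\frac32(d+\kappa)/M$. Thus $\EE_\QQ\Theta_{T+1}\le(1+C/m)\EE_\QQ\Theta_T$, and
$\EE_\QQ\Theta_T\le C$ for $T\le T_1$. The same holds under $\PP$. The bound on
the probability of a change, applied to $F^+$, then gives
$\EE_\QQ G_T^+\ge c_0-C\theta$. For small $\theta$ and large $n$, \eqref{var}
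and Jensen's inequality yield
\[
c\,\theta n\le\Sigma\le C\theta n ,
\]
with constants independent of $\theta$.

By \eqref{drift} and the definition of $\QQ$,
\begin{equation}\label{shift}
n(\EE_\QQ G_{T_1}-\EE G_{T_1})=\eta\Sigma
+\frac nm\sum_{T<T_1}\av{\EE_\QQ g(Y^\varphi(T))-\EE g(Y^\varphi(T))}.
\end{equation}
For any two laws $P,Q$ on a finite set,
\[
(\EE_Qg-\EE_Pg)^2\le2(\EE_Qg^2+\EE_Pg^2)\sum(\sqrt Q-\sqrt P)^2
\le2(\EE_Qg^2+\EE_Pg^2)H(Q|P).
\]
By Lemma \ref{l:ent} and the bounds on $\Theta_T$, each average in
\eqref{shift} is therefore at most
$C\sqrt{H(\QQ|\PP)/n}\le C|\eta|\sqrt\theta$ in absolute value. So the second
term on the right of \eqref{shift} has absolute value at most
$C|\eta|\theta^{3/2}n$, while the first has absolute value at least
$c|\eta|\theta n$. Fix $\theta$ so small that the first term dominates. Then
\[
(\EE_\QQ G_{T_1}-\EE G_{T_1})/\eta\ge c,\qquad H(\QQ|\PP)\le Cn\eta^2 .
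\]

Put $V=n(G_{T_1}-\EE G_{T_1})$. Apply the Gibbs inequality with $\eta$ a small
constant multiple of $\pm\lambda$. It gives
$\EE e^{\pm\lambda V}\ge e^{c_1n\lambda^2}$ for $0<\lambda\le1$. On the other
hand, \eqref{mgf} and Hoeffding's lemma give
$\EE e^{\pm2\lambda V}\le e^{4kn\lambda^2}$. By the Paley--Zygmund inequality,
for each sign,
\[
\PP\big(e^{\pm\lambda V}\ge\tfrac12e^{c_1n\lambda^2}\big)
\ge\tfrac14e^{-4kn\lambda^2}.
\]
Since $c_1n\lambda^2\ge2$, this event implies $\pm V\ge c_1n\lambda/2$. Choose
the sign for which $\pm(\EE G_{T_1}-w)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $S_j=jm+\lceil m/2\rceil$ for $0\le j<L$. Say that trial $j$ succeeds if
$|G_{S_j+T_1}-w(S_j+T_1)|\ge c_1\lambda/2$. It is decided by time $(j+1)m$.

If $L$ exceeds a large constant, take $\lambda^2=\min\{1,\log L/(8kn)\}$. By
Lemma \ref{l:anti}, a trial starting from a good state succeeds with
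conditional probability at least $p=\frac14L^{-1/2}$. By Lemma \ref{l:good} and
Markov's inequality, with probability at least $1/2$ at least $L/2$ of the
states $\X(S_j)$ are good. The probability that this happens and all trials
fail is at most $(1-p)^{L/2}\le1/4$. So some trial succeeds with probability at
least $1/4$.

For bounded $L$, use only the trial $j=0$, with $\lambda=\sqrt{2/(c_1n)}$.
\end{proof}

\section{Proofs of Theorem \ref{t:limit} and Theorem \ref{t:iff}}\label{s:lim}

\begin{proof}[Proof of Theorem \ref{t:limit}]
The bounds $CL_ne^{-cn\eps^2}$ of Theorem \ref{t:main} are summable in $n$. By
the Borel--Cantelli lemma it suffices to show that, for every sequence $T_n$,
\begin{equation}\label{det}
t_=(F,W_{B_n,T_n})
-t_=\big(F,\Phi^\alpha_{T_n/m,\;T_n/N^{3/2}}(W,\zeta)\big)\to0 .
\end{equation}
Passing to a subsequence, we may assume that $T_n/m\to s$ and
$T_n/N^{3/2}\to t$ in $[0,\infty]$. Since $\alpha<\infty$, we have $M/N\to1$.

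Suppose that $t<\infty$ or $\alpha>0$. Then the parameters $\sigma$ and
$e^{-\alpha t}$ of \eqref{cir} have the same finite limits for both
multigraphons in \eqref{det}. The law \eqref{cir} is weakly continuous in
$(z,\sigma,e^{-\alpha t})$. The conditional probability that \eqref{formula}
produces $A$ is a bounded continuous function of the initial sample, the $Z_i$
and $e^{-s}$. Hence $B_n\to(W,\zeta)$ implies \eqref{det}.

If $\alpha=0$ and $t=\infty$, then $s=\infty$, and $\sigma\to\infty$ for both
multigraphons. Since $\EE e^{-Z_1}\le(1+\sigma)^{-\kappa}\to0$, the number of
loops at vertex $1$ tends to infinity in probability. So both densities in
\eqref{det} tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Write $W_n=W_{B_n}$. The variables $X_{W_n}(1,2)$ converge in distribution to
$X_W(1,2)$, and their means are $2m/n^2$.

(i) The means converge to $\EE X_W(1,2)$, so these variables are uniformly
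integrable. We deduce convergence of the degrees, as in
\cite[Lemma 3.2]{RS}. Given $U_i$, the entries $X_{W_n}(i,j)$, $j>k$, are
i.i.d.\ with mean $D(W_n,U_i)$. Truncation and a variance bound show that, as
$r\to\infty$,
\[
\frac1r\sum_{j=k+1}^{k+r}X_{W_n}(i,j)\to D(W_n,U_i)
\quad\text{in $L^1$, uniformly in $n$.}
\]
The same holds for $W$. For fixed $r$, these averages converge in distribution
as $n\to\infty$, jointly with $\X_{W_n}^{[k]}$. Since
$\zeta_{B_n}=D(W_n,\cdot)\,n/\sqrt N$, it follows that
$B_n\to(W,D(W,\cdot)/\sqrt\rho)$. So Theorem \ref{t:limit} applies. Its proof
also shows that $t_=(F,\Phi^\alpha_{s,t}(W,\zeta))$ is continuous in
$(s,t)\in[0,\infty]\times[0,\infty)$, which gives \eqref{rath}.

(ii) Let $\rho'$ be a subsequential limit of $2m/n^2$. By Fatou's lemma and the
hypothesis, $\rho\le\rho'<\infty$. Along a further subsequence,
$\zeta_{B_n}(U_1)$ converges in distribution, because its mean is bounded. Let
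$F$ be one vertex without loops. By Theorem \ref{t:main},
\[
t_=\big(F,\X_n(\lfloor t\rho n^3\rfloor)\big)\toinp\EE e^{-Z^2/2}
\]
along this subsequence. Here $Z$ is the value at time $t\rho/(\rho')^{3/2}$ of
a C.I.R. process with parameter $\kappa/\sqrt{\rho'}$, whose initial law does
not depend on $t$. By assumption the limit equals $t_=(F,\hat W_t)$ for all
$t>0$. Letting $t\to\infty$ in \eqref{cir}, we obtain
\[
\EE\exp\Big(-\frac{\rho'\,\Gamma^2}{2\kappa^2}\Big)
=\EE\exp\Big(-\frac{\rho\,\Gamma^2}{2\kappa^2}\Big),\qquad
\Gamma\sim\mathrm{Gamma}(\kappa,1).
\]
The left side is strictly decreasing in $\rho'$, so $\rho'=\rho$.
\end{proof}

\end{document}
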